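\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem 3.1}
\newtheorem*{thmB}{Theorem 3.2}
\newtheorem*{thmC}{Theorem 4.1}
\newtheorem*{thmD}{Theorem 5.1}

\theoremstyle{definition}
\newtheorem*{nota}{Notation}

\begin{document}

\title[Distance of Embedded Heegaard Decompositions]{The Handlebody Distance of an Embedded Heegaard Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agol and Freedman showed that a Heegaard decomposition induced by the height function of an embedding $M^3\hookrightarrow\R^4$ has handlebody distance at most $2$. We lower the bound to $1$, which is optimal in every genus $g\ge2$. The same bound holds in $N\times\R$ for every $3$-manifold $N$, unless $M$ is isotopic to a level. No bound survives if the height function is forgotten: there are $3$-manifolds in $\R^4$ which have genus $g$ decompositions of arbitrarily large handlebody distance, and whose embeddings all induce genus at least $2g-1$.
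\end{abstract}

\maketitle

\section{Introduction}

A closed $3$-manifold in $\R^4$ can be viewed as a movie of surfaces in $\R^3$ whose middle frame is a Heegaard surface. It is not well understood which Heegaard decompositions arise in this way. The question is attractive because it depends on the product structure of $\R^4$, which the familiar embedding obstructions do not see.

We work smoothly. Let $M$ be a closed, connected, orientable $3$-manifold embedded in $N\times\R$, where $N$ is a connected $3$-manifold without boundary, and let $h$ be the $\R$-coordinate. After a perturbation $h|_M$ is a Morse function. A further isotopy, creating no new critical points, puts those of index $0$ and $1$ below level $0$ and those of index $2$ and $3$ above it \cite[Lemma 4.1]{AF}. The handlebodies $X=M\cap\{h\ge0\}$ and $Y=M\cap\{h\le0\}$ then form the \emph{induced} decomposition $M=X\cup_\Sigma Y$. Whenever distances are discussed, $\Sigma$ has genus $g\ge2$.

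The curve complex $C(\Sigma)$ has a vertex for each essential simple closed curve (scc) up to isotopy, and we write $d$ for its usual metric. If $\Sigma$ is a boundary component of a $3$-manifold $V$, let $D(V)$ be the set of sccs on $\Sigma$ which bound disks in $V$. The \emph{handlebody metric} $d_H$ is the path metric obtained by joining two sccs with an edge when both lie in $D(H)$ for some handlebody $H$ with $\partial H=\Sigma$. Disjoint sccs have this property, so $d_H\le d$. Distances between sets are minimal distances. Thus $d_H(D(X),D(Y))=0$ exactly when the decomposition is reducible.

Maher and Schleimer \cite{MS} proved that $d_H$ is unbounded. Agol and Freedman \cite{AF} made this into an obstruction by showing that an induced decomposition has $d_H(D(X),D(Y))\le2$ when $M\subset\R^4$. They obtained the bound $3$ when $N$ is closed, reducible and free of incompressible surfaces. We know of no later improvement of either estimate. Our main results are the following.

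\begin{thmA}
If $M=X\cup_\Sigma Y$ is induced by an embedding in $\R^4$, then $d_H(D(X),D(Y))\le1$.
\end{thmA}

\begin{thmB}
Let $N$ be any connected $3$-manifold without boundary, not necessarily compact or orientable. If $M=X\cup_\Sigma Y$ is induced by an embedding in $N\times\R$, then either $d_H(D(X),D(Y))\le1$, or $N$ is closed and $M$ is isotopic to $N\times0$.
\end{thmB}

The exception is unavoidable, since every decomposition of a closed orientable $N$ is induced by the graph of a Morse function. The constant is optimal as well, and $d_H$ cannot be replaced by Hempel's distance \cite{Hempel}.

\begin{thmC}
For every $g\ge2$ and every $n$, some embedding in $\R^4$ induces a genus $g$ decomposition with $d_H(D(X),D(Y))=1$ and $d(D(X),D(Y))\ge n$.
\end{thmC}

The problem left open in \cite{AF} is to free the obstruction from the choice of coordinate. The most direct hope is that a decomposition of very large handlebody distance would prevent $M$ from embedding at all. This fails in every genus.

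\begin{thmD}
For every $g\ge2$ and every $n$ there is a hyperbolic $3$-manifold $M$ which embeds in $\R^4$ and has a genus $g$ decomposition with $d_H(D(X),D(Y))\ge n$. One may require in addition either one of the following:
\begin{enumerate}
\item[(a)] $M$ is an integral homology sphere;
\item[(b)] every decomposition induced by an embedding of $M$ in $\R^4$ has genus at least $2g-1$.
\end{enumerate}
\end{thmD}

Freedman \cite{Freedman} has characterized embeddability in terms of stabilized Heegaard diagrams, using the fact that each decomposition of an embeddable manifold is induced after enough stabilizations. Part (b) shows that $g-1$ stabilizations can be necessary. It also gives manifolds which carry Morse functions with $2g+2$ critical points, although a Morse height function in $\R^4$ must have at least $4g$. We do not know whether the number of stabilizations needed is bounded in terms of $g$. Nor does Theorem 5.1 exclude a subtler embedding obstruction coming from surface dynamics.

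The estimates in \cite{AF} come from the first essential compression in the movie of $\Sigma$. Ours comes from waiting for the first essential compression on a \emph{prescribed} side, and carrying it back to $\Sigma$ with the Haken lemma of Casson and Gordon \cite{CG}.

\section{Ambient Morse Theory}

Fix an induced decomposition $M=X\cup_\Sigma Y\subset N\times\R$, with distinct critical values, and identify $N$ with $N\times0$. We discuss $X$; everything applies to $Y$ after reversing $h$.

Any loop in $N\times[0,\infty)$ can be pushed above $X$. Hence $X$ separates $N\times[0,\infty)$ into two connected closed regions $\cA$ and $\cB$, and $\Sigma$ separates $N$.

\begin{nota}
$N=A\cup_\Sigma B$ with $A\subset\cA$ and $B\subset\cB$. The parts of $X$, $\cA$, $\cB$ where $h\le t$ are $X_t$, $\cA_t$, $\cB_t$. At a critical point of $h|_X$ one region lies locally below $X$ and the other above. The point has \emph{type $A$} or \emph{type $B$} according as the lower region is $\cA$ or $\cB$. It is \emph{essential} if it has index $2$ and its attaching circle bounds no disk in the level surface of $X$ just beneath it.
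\end{nota}

We use the standard rising water rule; see \cite[\S4]{Sch}. As $t$ increases past a critical point of index $k$, the space $X_t$ gains a $k$-cell up to homotopy, the upper region gains the same cell, and the lower region is unchanged. As $t$ decreases past that point, the part of the lower region in $\{h\ge t\}$ gains a $(3-k)$-handle, and the corresponding part of the upper region is unchanged. For $N=S^3$ the next lemma is also in \cite[\S4]{Sch}.

\begin{lemma}\label{cap}
One of $\cA$, $\cB$ is diffeomorphic to $\natural^p(S^1\times B^3)$ with $p\le g$.
\end{lemma}

\begin{proof}
Choose a compact set $K\times[0,t]$ containing $X$. Its complement is connected, so lies in one region, say $\cB$. Then $\cA$ is compact, and reading downward builds it from $0$- and $1$-handles. Since $\cB$ is connected and contains a whole level, $H_1(\cA,X)\cong H_1(N\times[0,\infty),\cB)=0$. So $H_1(X)\to H_1(\cA)$ is onto. It follows that $\cA$ is orientable and that $p\le g$.
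\end{proof}

Our compression bodies $C$ have no spheres in $\partial_-C$. Products and handlebodies are allowed. Part (i) below is from \cite[\S2]{AF}.

\begin{lemma}\label{first}
\textup{(i)} $D(X)$ meets $D(A)\cup D(B)$.

\textup{(ii)} If $D(X)\not\subset D(A)$, there are a compression body $C\subset X$ with $\partial_+C=\Sigma$ and an essential simple closed curve $x\subset\partial_-C$ which is null-homotopic both in $X$ and in $C\cup_\Sigma B$.
\end{lemma}

\begin{proof}
Let $t>0$ be a regular value with no essential critical point of type $B$ below it. We claim that
\begin{equation}\label{iso}
\pi_1(A)\to\pi_1(\cA_t)\quad\text{and}\quad\pi_1(B\cup X_t)\to\pi_1(\cB_t)
\end{equation}
are isomorphisms. This is clear for small $t$. At a critical point of type $A$, the space $\cA_t$ is unchanged, while $B\cup X_t$ and $\cB_t$ gain the same cell. At an inessential point of type $B$, the space $\cB_t$ is unchanged, while $\cA_t$ and $B\cup X_t$ gain either a $3$-cell or a $2$-cell with null-homotopic boundary. This proves the claim. By the first isomorphism and Dehn's lemma, $D(X_t)\subset D(A)$ for such $t$.

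There is an essential critical point, because $\pi_1(\Sigma)\to\pi_1(X)$ is not injective. For (i) we may assume by symmetry that the lowest one has type $A$. For $t$ just above it, $X_t$ is a nontrivial compression body, possibly punctured. So $\emptyset\ne D(X_t)\subset D(X)\cap D(A)$.

Under the hypothesis of (ii) there must be an essential point of type $B$, since otherwise we could take $X_t=X$. Take $t$ just below the lowest one, and let $x$ be its attaching circle. Then $x$ bounds a disk in $X$. Passing this point does not change the homotopy type of $\cB_t$, so $x$ is already null-homotopic in $\cB_t$. By \eqref{iso} it is null-homotopic in $B\cup X_t$. Let $C$ be the union of $X_t$ with the balls in $X$ bounded by its sphere boundary components.
\end{proof}

\section{The Distance Estimate}
\setcounter{theorem}{2}

We need the following form of Haken's lemma. It is due to Casson and Gordon \cite[Lemma 1.1]{CG}; see also \cite[Theorem 1.1]{Haken}.

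\begin{lemma}\label{haken}
Let $Q=C\cup_\Sigma W$ be a Heegaard decomposition of a compact orientable $3$-manifold into compression bodies. If an essential simple closed curve in $\partial Q$ bounds a disk in $Q$, then it bounds a disk meeting $\Sigma$ in a single essential circle.\qed
\end{lemma}

\begin{lemma}\label{key}
If $D(X)\not\subset D(A)$, then there is a handlebody $H$ with $\partial H=\Sigma$ such that
\[
D(B)\subset D(H)\quad\text{and}\quad D(H)\cap D(X)\ne\emptyset.
\]
The same holds with $Y$ in place of $X$, and with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
Take a maximal family, possibly empty, of disjoint disks in $B$ whose boundaries are pairwise non-isotopic sccs. Let $W_0\subset B$ be a regular neighborhood of their union with $\Sigma$, and put $F=\partial W_0\setminus\Sigma$. Capping off the spheres of $F$ with abstract balls gives a compression body $W$. By maximality and the loop theorem, each component of $F$ is $\pi_1$-injective in $\overline{B\setminus W_0}$. It is also $\pi_1$-injective in $W_0$. Hence $\pi_1(W)=\pi_1(W_0)$ injects into $\pi_1(B)$, and $D(W)=D(B)$. Consequently, however we fill the components of $\partial_-W$ with handlebodies, we obtain a handlebody $H$ with $D(B)\subset D(H)$.

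It remains to choose the filling. Take $C$ and $x$ from Lemma \ref{first}(ii), and put $Q=C\cup_\Sigma W$.

Suppose first that an essential curve $z'\subset\partial_-W$ bounds a disk in $Q$. By Lemma \ref{haken} we may take the disk to meet $\Sigma$ in one scc $z$. Then $z\in D(C)\subset D(X)$, and $z$ and $z'$ cobound an annulus in $W$. Choose a filling in which $z'$ bounds a disk. Then $z\in D(H)$.

Now suppose that $\partial_-W$ is incompressible in $Q$, or empty. Each component of $F$ is then $\pi_1$-injective on both of its sides in $C\cup B$, so $\pi_1(Q)=\pi_1(C\cup W_0)$ injects into $\pi_1(C\cup B)$. Thus $x$ is null-homotopic in $Q$. By Dehn's lemma and Lemma \ref{haken}, it bounds a disk in $Q$ meeting $\Sigma$ in one scc $z$. This time $z\in D(W)$, and $z$ is homotopic in $C$ to $x$. Since $x$ is null-homotopic in $X$, we have $z\in D(X)$, and any filling will do.
\end{proof}

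\begin{proof}[Proof of Theorems 3.1 and 3.2]
Theorem 3.1 is the case $N=\R^3$ of Theorem 3.2. To prove the latter, assume $d_H(D(X),D(Y))\ge2$. This means that no $D(H)$ meets both $D(X)$ and $D(Y)$.

By Lemma \ref{first}(i) we may name the sides so that $D(X)$ meets $D(A)$. If $D(Y)\not\subset D(B)$, Lemma \ref{key} gives a set $D(H)$ which contains $D(A)$ and meets $D(Y)$, contrary to assumption. So $D(Y)\subset D(B)$. In particular $D(Y)$ meets $D(B)$, and the same reasoning gives $D(X)\subset D(A)$.

A complete system of meridians of $X$ therefore bounds disks in $A$, which can be made disjoint by innermost disk surgery. A neighborhood of their union with $\Sigma$ is a punctured copy of $X$. Arguing likewise for $Y$, we get
\[
A\cong X\mathbin{\#}N_1,\qquad B\cong Y\mathbin{\#}N_2\qquad\text{rel }\Sigma,
\]
for some $3$-manifolds $N_1,N_2$ without boundary. Hence
\[
\partial\cA=X\cup A\cong\#^g(S^1\times S^2)\mathbin{\#}N_1,\qquad
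\partial\cB=X\cup B\cong M\mathbin{\#}N_2.
\]
By Lemma \ref{cap}, one of these is $\#^p(S^1\times S^2)$ with $p\le g$. If it were $\partial\cB$, uniqueness of prime decompositions would make $M$ either $S^3$ or a sum of copies of $S^1\times S^2$. The decomposition $X\cup_\Sigma Y$ would then be reducible, by the theorems of Waldhausen \cite{Wald} and Haken (see \cite{CG}), contrary to assumption. So $\cA$ is the region in Lemma \ref{cap}, and comparing prime decompositions gives $p=g$ and $N_1=S^3$.

We now have $\cA\cong\natural^g(S^1\times B^3)$, with boundary $X\cup A$ identified with the double of $X$. Every diffeomorphism of $\#^g(S^1\times S^2)$ extends over $\natural^g(S^1\times B^3)$ \cite{LP}. Thus $\cA$ is a product $X\times I$, pinched along $\Sigma$, between $X$ and $A$. In the same way $Y$ and $B$ cobound a pinched product in $N\times(-\infty,0]$. So $N=A\cup B$ is closed. The two products occupy opposite quadrants along $\Sigma$ and are otherwise disjoint, and pushing across both isotopes $M$ to $N\times0$.
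\end{proof}

If $N$ is reducible or is $S^3$, the exceptional decompositions are reducible. So for such $N$, in particular for all those considered in \cite{AF}, the bound $1$ has no exceptions.

\section{Sharpness}
\setcounter{theorem}{1}

In this section $S^3=A\cup_\Sigma B$ is the standard genus $g$ decomposition, with $\Sigma\subset\R^3$. Choose a geometric symplectic basis $a_i\in D(A)$, $b_i\in D(B)$, and let $X$ be the handlebody with meridians $b_1,a_2,\dots,a_g$. Let $L_A$, $L_B$, $L_X\subset H_1(\Sigma;\Z)$ be the Lagrangians spanned by the meridians of the three handlebodies. The \emph{Goeritz group} $\mathcal G$ consists of the mapping classes of $\Sigma$ which extend over both $A$ and $B$. We write $T_c$ for the Dehn twist about $c$.

\begin{lemma}\label{realize}
For each $\phi\in\mathcal G$, the decomposition $X\cup_\Sigma Y$ with $D(Y)=\phi(D(X))$ is induced by an embedding in $\R^4$.
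\end{lemma}

\begin{proof}
The curves $b_1,a_2,\dots,a_g$ bound disjoint compressing disks for $\Sigma$ in $\R^3$. Compress along them one at a time as the height increases, and cap off the resulting sphere with the ball it bounds in $\R^3$. The trace is a copy of $X$ in $\R^3\times[0,\infty)$ with critical points of index $2$ and $3$ only. The images of these curves under $\phi$ also bound disjoint compressing disks in $\R^3$, and the same construction performed downward gives $Y$.
\end{proof}

We find a suitable $\phi$ by a homological test, in the spirit of the criterion of Casson and Bleiler for a map to be pseudo-Anosov. By a \emph{symplectic summand} we mean a nonzero proper sublattice of $H_1(\Sigma;\Z)$ on which the intersection form is unimodular.

\begin{lemma}\label{matrix}
There is $\phi\in\mathcal G$ such that no positive power of $\phi$ preserves a nonzero sublattice of rank less than $g$, a nonzero sublattice of $L_X$, or a symplectic summand.
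\end{lemma}

\begin{proof}
For $i\ne j$ let $e$ be a band sum of $a_i$ and $b_j$, and consider $T_eT_{a_i}^{-1}T_{b_j}^{-1}$, an eyeglass twist in the sense of \cite{FS}. It extends over $A$, where $a_i$ bounds a disk and $e\cup b_j$ bounds an annulus, and symmetrically over $B$. On $L_A$ it sends $a_j$ to $a_j\pm a_i$ and fixes the other basis vectors. So every $P\in\mathrm{SL}(g,\Z)$ is the action on $L_A$ of some $\phi\in\mathcal G$. The action on $L_B$ is the inverse transpose.

Take $P$ to be the companion matrix of $t^g-6t^{g-1}+(-1)^g$. By Rouch\'e's theorem, $P$ has one eigenvalue strictly outside the unit circle and $g-1$ strictly inside. The same is true of $P^k$ for $k\ge1$. The characteristic polynomial of $P^k$ is therefore irreducible over $\Q$, since otherwise it would have a monic integer factor with constant term of modulus strictly between $0$ and $1$. It follows that a nonzero $\phi^k$-invariant sublattice of rank less than $2g$ has rank $g$, and that the eigenvalues on it are those of $P^k$ or of $P^{-k}$. This proves the first assertion. It also proves the second, since a rank $g$ sublattice of $L_X$ meets the invariant lattice $L_A$ in rank $g-1$.

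Suppose $U$ is a $\phi^k$-invariant symplectic summand. The eigenvalues on $U$ are closed under inversion, which forces $g=2$. They are then $(3\pm2\sqrt2)^k$. Define a quadratic form on $H_1(\Sigma;\Z)=L_A\oplus L_B$ by $q(u+v)=u\cdot v$. It is $\phi$-invariant, and
\[
q(w+w')-q(w)-q(w')\equiv w\cdot w'\pmod2 .
\]
Hence $q|_U$ is an integral binary form whose middle coefficient, and so whose discriminant $\Delta$, is odd. The two eigenlines of $\phi^k$ in $U\otimes\R$ are null lines of $q$. They are defined over $\Q(\sqrt2)$ and not over $\Q$, so $\Delta$ is twice a rational square. This is impossible for an odd integer.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Take $\phi$ from Lemma \ref{matrix}. If a power of $\phi$ fixed an scc, a further power would preserve a rank one sublattice or a symplectic summand. So $\phi$ is pseudo-Anosov.

We claim that no positive power of $\phi$ extends over a nontrivial compression body $C\subset X$ with $\partial_+C=\Sigma$. If one did, it would preserve the kernel of $H_1(\Sigma)\to H_1(C)$. This kernel lies in $L_X$, so it is zero. All disks of $C$ then have separating boundary. Thus $\partial_-C$ has components $F_1,\dots,F_r$ with $r\ge2$, and $H_1(\Sigma)\cong H_1(C)=\bigoplus H_1(F_i)$ is a splitting into symplectic summands. The extension permutes the $F_i$, contradicting Lemma \ref{matrix}.

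By Biringer, Johnson and Minsky \cite[Theorem 1.1]{BJM}, the claim is equivalent to the statement that neither invariant lamination of $\phi$ lies in the closure of $D(X)$ in the space of projective measured laminations. Under that condition $d(D(X),\phi^kD(X))\to\infty$, by the work of Hempel \cite{Hempel} and Abrams and Schleimer \cite[Theorem 1.1]{AS}. These decompositions are induced, by Lemma \ref{realize}. For large $k$ their disk sets are disjoint, so Theorem 3.1 shows that their handlebody distance is exactly $1$.
\end{proof}

\section{Forgetting the Coordinate}
\setcounter{theorem}{1}

We begin with a lower bound for the genus of all the induced decompositions of a given manifold. Let $\alpha\colon H_1(M)\to S^1$ be a nontrivial character, and put $\eta(M,\alpha)=\dim_{\mathbb C}H_1(M;\alpha)$. If $\alpha$ extends over a compact oriented $4$-manifold $Z$ with $\partial Z=M$, the difference
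\[
\sigma(M,\alpha)=\sign(Z;\alpha)-\sign(Z)
\]
of twisted and ordinary signatures does not depend on $Z$ or on the extension \cite{APS}. The idea of counting handles with such invariants, at characters whose order is not a prime power, appears in the work of Aceto, Golla and Lecuona \cite{AGL}.

\begin{lemma}\label{genus}
Suppose $H_1(M)\cong\Z$ and an embedding of $M$ in $\R^4$ induces a decomposition of genus $G$. Then for every nontrivial $\alpha$,
\[
G\ge1+\eta(M,\alpha)+|\sigma(M,\alpha)|.
\]
\end{lemma}

\begin{proof}
Regard $M$ as lying in $S^4=(S^3\times\R)\cup\{\pm\infty\}$. By Mayer--Vietoris and Alexander duality, one closed complementary region $U$ has the homology of a circle, with $H_1(M)\cong H_1(U)$. So $\alpha$ extends over $U$, and $|\sigma(M,\alpha)|$ is at most the rank $r$ of the twisted intersection form of $U$.

Put $\beta_i=\dim H_i(U;\alpha)$. Then $\beta_0=\beta_4=0$ and $\chi(U)=0$, so $\beta_2=\beta_1+\beta_3$. With twisted coefficients we have the exact sequence
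\[
H_2(U)\to H_2(U,M)\to H_1(M)\to H_1(U)\to H_1(U,M)\to0,
\]
whose first map has rank $r$. By duality it gives $(\beta_2-r)-\eta+\beta_1-\beta_3=0$, that is, $r+\eta=2\beta_1$.

Level $0$ cuts $U$ into two pieces $U^\pm$. By the rising water rule $U^\pm\cong\natural^{p_\pm}(S^1\times B^3)$; a pole, if present, contributes a $0$-handle. The $3$-manifold $U^+\cap U^-$ has Euler characteristic $1-G$, so $\chi(U)=0$ gives $p_++p_-=G+1$. The same rule builds $U$ from either piece by attaching handles of index at least $2$. So $\pi_1(U^\pm)\to\pi_1(U)$ is onto, and $\beta_1\le\dim H_1(U^\pm;\alpha)=p_\pm-1$. Adding the two inequalities gives $r+\eta\le G-1$.
\end{proof}

The examples come from attaching $2$-handles along curves in a Heegaard surface. To control their distance we use Lemma \ref{twist} of the Appendix: there is a constant $K=K(g)$ such that all sccs $z,c$ satisfy
\begin{equation}\label{tw}
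d_H(z,T_cz)\ge2d_H(z,c)-K.
\end{equation}

\begin{proof}[Proof of Theorem 5.1]
We may assume $n\ge3$. Put $m=g-1$. Let $X$ be a handlebody with boundary $\Sigma$, and let $u_0,\dots,u_m$ be a basis of $\pi_1(X)$. Let $\alpha$ be the character sending every $u_i$ to $\omega=e^{\pi\sqrt{-1}/3}$.

\emph{The curves.} Choose sccs $c_0,\dots,c_m$ on $\Sigma$, not necessarily disjoint, such that $c_0$ represents the conjugacy class of $u_0$, and $c_i$ for $i\ge1$ represents that of
\[
r_i=u_0u_iu_0u_i^{-1}u_0^{-1}u_i^{-1}.
\]
To see that $c_i$ exists, note that $v=u_0u_iu_0$ and $w=u_0u_i$ are part of a basis and that $r_i$ is conjugate to $v^2w^{-3}$. Every automorphism of $\pi_1(X)$ is realized by a diffeomorphism, so this word is represented by a band sum of torus knots on two solid torus summands of $X$. Under $\alpha$ the Fox derivatives of $r_i$ with respect to $u_0$ and $u_i$ become $\pm(1-\omega+\omega^2)=0$. Thus for $1\le i\le m$,
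\begin{equation}\label{hom}
[c_i]=u_0-u_i\in H_1(X;\Z),\qquad[c_i]=0\in H_1(X;\alpha).
\end{equation}

We now move $c_m$ far away while keeping \eqref{hom}. Let $\mathcal S$ be the set of sccs which bound a one-holed torus on which $\alpha$ is trivial. The character $\alpha|_\Sigma$ factors through a primitive integral cohomology class. That class is dual to a nonseparating scc, whose complement contains a one-holed torus, so $\mathcal S\ne\emptyset$. The set $\mathcal S$ is invariant under the stabilizer of $\alpha|_\Sigma$, which has finite index in the mapping class group. Hence every scc lies within bounded distance of $\mathcal S$, and $\mathcal S$ has infinite $d_H$-diameter by \cite[Theorem 1.1]{MS}.

If $s\in\mathcal S$, then $s$ is null-homologous, and so are its lifts to the $6$-fold cover of $\Sigma$ defined by $\alpha$. Replacing $c_m$ by $T_s(c_m)$ therefore preserves \eqref{hom}. By \eqref{tw}, the resulting curves form a $d_H$-unbounded set. From now on $c_m$ is one of them, and $c_0,\dots,c_{m-1}$ stay fixed.

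\emph{The manifolds and their distance.} Choose $0<t_0<\dots<t_m<1$. Attach $2$-handles to $X\times I$ along the curves $c_i\times t_i\subset\Sigma\times I$, each with framing $-1$ relative to the surface framing. Let $Z$ be the result of attaching those with $i\ge1$, and let $Z'\supset Z$ be the result of attaching all of them. Each surgery amounts to cutting along $\Sigma\times t_i$ and regluing by a Dehn twist. With the appropriate convention for the direction of twisting, $\partial Z$ and $\partial Z'$ have genus $g$ decompositions $X\cup_\Sigma Y$ with
\[
D(Y)=\psi T_{c_m}D(X).
\]
Here $\psi=T_{c_1}\cdots T_{c_{m-1}}$ for $\partial Z$, and $\psi=T_{c_0}\cdots T_{c_{m-1}}$ for $\partial Z'$. Fix $z\in D(X)$. Disk sets have $d_H$-diameter $1$, so \eqref{tw} gives
\begin{align*}
d_H(D(X),D(Y))&\ge d_H(z,\psi T_{c_m}z)-2\\
&\ge2d_H(z,c_m)-K-d_H(z,\psi z)-2.
\end{align*}
Since $\psi$ does not depend on $c_m$, we can make this at least $n$ for both manifolds. The Hempel distance is then at least $3$, so both are hyperbolic by \cite{Hempel} and geometrization.

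\emph{The embedding.} We use Mazur's argument \cite{Mazur}. The $5$-manifold $Z'\times I$ has one $0$-handle, $g$ $1$-handles and $g$ $2$-handles. The attaching circles lie in a $4$-manifold, where homotopy implies isotopy. So a $2$-handle whose word is conjugate to $u_i^{\pm1}$ cancels the corresponding $1$-handle, and this deletes $u_i$ from the other words. First cancel $u_0$ using $c_0$. For $1\le i<m$ the word $r_i$ becomes $u_i^{-1}$, so these handles cancel too. The remaining word is a power of $u_m$, and equals $u_m^{-1}$ by \eqref{hom}. Hence $Z'\times I\cong B^5$, and $Z\subset Z'\subset S^4$. Both $\partial Z$ and $\partial Z'$ therefore embed in $\R^4$. Since $Z'$ is contractible, $\partial Z'$ satisfies (a).

\emph{The genus.} Let $M=\partial Z$. By \eqref{hom}, $Z$ has the homology of a circle and $\alpha$ extends over it. By duality $H_1(M)\cong H_1(Z)\cong\Z$. The second half of \eqref{hom} gives $H_1(Z;\alpha)\cong H_1(X;\alpha)\cong\mathbb C^m$. As $Z$ has no handles of index above $2$, the map $\pi_1(M)\to\pi_1(Z)$ is onto, so $\eta(M,\alpha)\ge m$.

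For $1\le i\le m$, the curve $c_i\times t_i$ bounds a twisted $2$-chain in $X\times t_i$. Together with the core of the $i$th handle this gives a class $e_i\in H_2(Z;\alpha)$, and these $m$ classes form a basis. Their supports are disjoint. Pushing the chain to $X\times(t_i+\varepsilon)$ displaces it from itself and induces the surface framing on $c_i$, so $e_i\cdot e_i=-1$. The twisted intersection form is thus definite of rank $m$, and $|\sigma(M,\alpha)|=m$. By Lemma \ref{genus}, every induced decomposition of $M$ has genus at least $2m+1=2g-1$. This is (b).
\end{proof}

\section{Appendix}

Estimates like \eqref{tw} are familiar for high powers of a Dehn twist. We needed one for a single twist, so that the surgeries would be integral, and we derive it here.

\begin{lemma}\label{twist}
There is $K=K(g)$ such that $d_H(z,T_c^{\pm1}z)\ge2d_H(z,c)-K$ for all sccs $z$ and $c$.
\end{lemma}

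\begin{proof}
Write $(x|y)_w=\frac12\bigl(d_H(x,w)+d_H(y,w)-d_H(x,y)\bigr)$. On sccs, $d_H$ agrees with the metric obtained from $C(\Sigma)$ by coning off the disk set of each nontrivial compression body with edges of length $\frac12$. That space is Gromov hyperbolic, and $d$-geodesics map to uniform reparameterized quasi-geodesics in it. These facts are \cite[Theorem 2.1]{MS}, where they are deduced from work of Masur--Minsky, Bowditch and Kapovich--Rafi. So there is $\delta=\delta(g)$ such that
\begin{equation}\label{gromov}
(x|y)_w\ge\min\{(x|v)_w,(v|y)_w\}-\delta
\end{equation}
for all sccs $x,y,v,w$, and such that $(x|y)_w\le\delta$ whenever $w$ lies on a $d$-geodesic from $x$ to $y$.

Let $T=T_c^{\pm1}$. If $z$ crosses $c$, the projections of $z$ and $T^kz$ to the annulus about $c$ are at distance $|k|$, up to a universal additive error. A $d$-geodesic all of whose vertices cross $c$ has uniformly bounded projection to that annulus \cite[Theorem 3.1]{MM}. Hence there is $k=k(g)\ge1$ such that every $d$-geodesic from $z$ to $T^kz$ has a vertex disjoint from $c$. The same holds trivially if $z$ misses $c$. It follows that $(z|T^kz)_c\le\delta+1$.

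Since $T$ is an isometry fixing $c$, the products $(T^iz|T^{i+1}z)_c$ are all equal. Applying \eqref{gromov} $k-1$ times gives
\[
d_H(z,c)-\tfrac12d_H(z,Tz)=(z|Tz)_c\le(z|T^kz)_c+(k-1)\delta\le k\delta+1.
\]
So $K=2k\delta+2$ works.
\end{proof}

\end{document}
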